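\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\def\cf{{\mathcal F}}
\def\cg{{\mathcal G}}
\def\ch{{\mathcal H}}
\def\cam{{\mathcal M}}
\def\cp{{\mathcal P}}
\def\cs{{\mathcal S}}
\def\ga{{\mathfrak A}}
\def\gb{{\mathfrak B}}
\def\bc{{\mathbb C}}
\def\br{{\mathbb R}}
\def\bt{{\mathbb T}}
\def\bz{{\mathbb Z}}
\def\a{\alpha}
\def\om{\omega}
\def\ex{\mathbf{e}}
\def\bx{\mathbf{x}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{examp}{Example}[section]

\begin{document}

\title[Invariant states and minimality of skew-products]{Invariant states and minimality of non-commutative skew-product extensions}
\author{Claude}
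\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider skew-product extensions to a crossed product $\ga\rtimes_\a\Gamma$ of a uniquely ergodic action of a group $G$ on a unital $C^*$-algebra $\ga$. With no further assumption on $\ga$, $G$ or the discrete group $\Gamma$, we identify the invariant states with the states of a twisted group $C^*$-algebra. We then characterize unique ergodicity w.r.t. the fixed-point subalgebra. It is equivalent to the uniqueness of an invariant conditional expectation for $\Gamma=\bz$, but not for $\Gamma=\bz^2$. Finally, for $\Gamma=\bz$ and $G$ amenable we determine exactly when the extension is minimal. The obstruction is a class of coboundaries lying between the continuous and the measurable ones. This answers a question of Crismale, Del Vecchio, Griseta and Rossi in the negative. In particular, on an irrational rotation algebra minimality is the same as unique ergodicity, although minimal skew-products that are not uniquely ergodic exist on other simple $C^*$-algebras.
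\end{abstract}

\maketitle

\section{Introduction}

The study of skew-products goes back to Anzai \cite{A} and Furstenberg \cite{Fu}. One takes a homeomorphism $\theta$ of a compact space $X_0$ with a single, fully supported, invariant measure $\mu_0$, and a continuous function $u\colon X_0\to\bt$. The skew-product is the map $(x,z)\mapsto(\theta(x),u(x)z)$ of $X_0\times\bt$. Its behaviour can be read off the cohomological equations
\[
w(\theta(x))u(x)^n=w(x)\,,\quad n\neq0\,.
\]
It is uniquely ergodic if and only if they have no non-zero measurable solution, and minimal if and only if they have no non-zero continuous solution.

The construction was carried over to the non-commutative torus in \cite{OP,DFGR}, and to a single automorphism of a crossed product $\ga\rtimes_\a\bz$ in \cite{DFR1}. Invariant conditional expectations for classical skew-products were studied in \cite{DFR2}. The closest work to ours is that of Crismale, Del Vecchio, Griseta and Rossi \cite{CDGR}, who let a unimodular, amenable, second countable locally compact group $G$ act on $C(X_0)\rtimes_\a\bz$ through a cocycle. They prove that the set of invariant states is a point or a copy of $\cp(\bt)$, the probability measures on the circle. They also prove that three conditions are equivalent: unique ergodicity w.r.t. the fixed-point subalgebra in the sense of Abadie and Dykema \cite{AD}, the uniqueness of an invariant conditional expectation onto that subalgebra, and the continuity of all solutions of the cohomological equations.

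They leave open whether Furstenberg's second criterion survives, a problem also mentioned in \cite{DFR1}. Is a skew-product minimal in the sense of Longo and Peligrad \cite{LP} if and only if the equations have no non-zero continuous solution? This notion of minimality originates in \cite{LL}. It has recently been studied under the name of strong minimality by Bray and S\'eguin \cite{BS}, who characterize it for subhomogeneous algebras, among other cases.

The present paper has two aims. One is to free the theorems just recalled from their assumptions on the algebra and on the groups. The other is to settle the minimality problem.

Section \ref{prel} fixes the notation and collects the general facts we need. In Section \ref{states} we take any unital $C^*$-algebra $\ga$, any discrete group $\Gamma$ and any group $G$. The degrees at which the cohomological equations can be solved form a subgroup $H$ of $\Gamma$, and the solutions define a $2$-cocycle $\sigma$ on $H$. Theorem \ref{invstates} identifies the invariant states with the states of $C^*(H,\sigma)$. The map $T$ that does this is modelled on the one in \cite{CDGR}. However, we replace the ergodic theorems used there, and the central support hypothesis used in \cite{DFR1}, by polar decomposition in the bidual. An earlier result of a similar flavour, on extensions of invariant states from the fixed points of a gauge group, is in \cite{AHKT}.

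In Section \ref{fixed} we characterize unique ergodicity w.r.t. the fixed-point subalgebra and describe the invariant conditional expectations, Theorem \ref{relative}. For $\Gamma=\bz$ the three conditions above remain equivalent for every $\ga$, and amenability of $G$ can be weakened to the necessary condition $\ga^G=\bc$.

Section \ref{minimality} contains the criterion for minimality, Theorem \ref{minimal}, which holds for $\Gamma=\bz$, $G$ amenable and any $\ga$. Section \ref{commutative} makes it explicit in the setting of \cite{CDGR}. There is an algebra
\[
C(X_0)\subset\cam_\a\subset L^\infty(X_0,\mu_0)\,,
\]
depending only on $\a$ and $\mu_0$, such that the skew-product is minimal if and only if the cohomological equations have no non-zero solution in $\cam_\a$, Theorem \ref{mincomm}. This algebra is $C(X_0)$ when $\a$ has finite order, and $L^\infty(X_0,\mu_0)$ when $\a$ is ergodic. For countable $G$, the question of \cite{CDGR} has an affirmative answer for all cocycles \emph{only} when $\a$ has finite order, Theorem \ref{failure}.

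Section \ref{examples} gives two examples. The first is a minimal skew-product on a simple infinite-dimensional $C^*$-algebra that is not uniquely ergodic, a kind of example sought in \cite{CDGR}. The second shows that the equivalence of the three conditions breaks down for $\Gamma=\bz^2$.

We do not characterize minimality when $G$ is not amenable or when $\Gamma\neq\bz$. It would be interesting to know what role $\sigma$ plays in the latter case.

\section{Preliminaries}\label{prel}

\subsection{Crossed products}
Let $\a$ be an action of a discrete group $\Gamma$ on a unital $C^*$-algebra $\ga$. We write $\gb=\ga\rtimes_\a\Gamma$ for the universal crossed product, $V_s$ for the unitary implementing $\a_s$, and $\gb_s:=\ga V_s$. For each $s$ there is a contractive projection $E_s$ of $\gb$ onto $\gb_s$ that vanishes on $\gb_t$ for $t\neq s$, and $E:=E_e$ is the canonical conditional expectation onto $\ga$. If $\Gamma$ is amenable, then $E$ is faithful and every $x\in\gb$ lies in the closed linear span of the elements $E_s(x)$, see \cite{ZM}. For $\Gamma=\bz$ we write $V_n=V^n$, and $\gamma_\zeta$, $\zeta\in\bt$, is the gauge automorphism acting on $\gb_n$ as multiplication by $\zeta^n$.

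Let $\sigma$ be a normalized $\bt$-valued $2$-cocycle on a discrete group $H$. Then $C^*(H,\sigma)$ is the universal $C^*$-algebra generated by unitaries $\lambda_s$ with $\lambda_s\lambda_t=\sigma(s,t)\lambda_{st}$. It has a tracial state given by $\tau(\lambda_s)=\delta_{s,e}$. If $H$ is amenable, $\tau$ is faithful. In that case, for each subgroup $K$, the algebra $C^*(K,\sigma)$ embeds in $C^*(H,\sigma)$ and is the range of a $\tau$-preserving conditional expectation $R_K$, which annihilates $\lambda_s$ for $s\notin K$, see \cite{ZM}.

We regard $\ga^{**}$ as a subalgebra of $\gb^{**}$, so that $\gb_s^{**}=\ga^{**}V_s$. Functionals and automorphisms are extended normally to biduals without change of notation. Applied to $a\mapsto f(V_sa)$, the polar decomposition \cite[Theorem III.4.2]{T} shows that a functional $f$ of norm one on $\gb_s$ can be written in exactly one way as
\begin{equation}\label{polar}
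f(x)=\rho(W^*x)\,,\quad \rho\in\cs(\ga),\ W\in\gb_s^{**},\ W^*W=\supp\rho\,.
\end{equation}
Here $\cs(\ga)$ is the state space and $\supp\rho\in\ga^{**}$ is the support projection.

\subsection{General facts on $C^*$-dynamical systems}
Let $\Phi$ be a pointwise norm continuous action of a topological group $G$, possibly discrete, on a unital $C^*$-algebra $\gb$. We denote by $\gb^G$ the fixed-point subalgebra and by $\cs(\gb)^G$ the set of invariant states. The system is called
\begin{itemize}
\item \emph{weakly ergodic} if $\gb^G=\bc$;
\item \emph{uniquely ergodic} if $\cs(\gb)^G$ is a singleton;
\item \emph{uniquely ergodic w.r.t. the fixed-point subalgebra} if each state of $\gb^G$ has exactly one invariant extension to a state of $\gb$;
\item \emph{minimal} if $0$ and $\gb$ are the only invariant hereditary $C^*$-subalgebras or, equivalently, the only invariant closed left ideals.
\end{itemize}
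Sets of states always carry the weak$^*$ topology. Amenability of $G$ is used only through the fixed-point property: every non-empty compact convex invariant set of states contains an invariant state.

For a state $\psi$, put $L_\psi:=\{x:\psi(x^*x)=0\}$. By a theorem of Effros and Prosser, see \cite[Theorem 3.10.7]{P}, the map $L\mapsto\{\psi:L\subset L_\psi\}$ is a bijection from the closed left ideals of $\gb$ onto the closed faces of $\cs(\gb)$. In particular, \emph{no state in a proper closed face is faithful}. The next lemma is known, cf. \cite{LL,LP}.

\begin{lem}\label{faithful}
If $G$ is amenable, the system is minimal if and only if every invariant state is faithful.
\end{lem}
\begin{proof}
If $\psi$ is invariant, $L_\psi$ is a proper invariant closed left ideal. Conversely, the face associated with a proper invariant closed left ideal $L$ contains an invariant state $\psi$, and $L\subset L_\psi$.
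\end{proof}

\begin{lem}\label{average}
Let $G$ be amenable and let $\cf\subset\cs(\gb)$ be non-empty, compact, convex and invariant. Let $x\in\gb$ and $c\in\br$ satisfy $\re\psi(x)>c$ for all invariant $\psi\in\cf$. Then some convex combination $y$ of the elements $\Phi_g(x)$ satisfies $\re\psi(y)>c$ for all $\psi\in\cf$.
\end{lem}
\begin{proof}
Otherwise the functions $\psi\mapsto\re\psi(y)-c$ form a convex subset of $C(\cf,\br)$ that misses the open cone of strictly positive functions. By the Hahn-Banach theorem, some probability measure on $\cf$ gives each of them a non-positive integral. Its barycentre lies in
\[
\{\psi\in\cf:\re\psi(\Phi_g(x))\leq c\text{ for all }g\in G\}\,.
\]
This set is compact, convex and invariant, so it contains an invariant state, a contradiction.
\end{proof}

\section{Non-commutative skew-product extensions}

From now on $\gb=\ga\rtimes_\a\Gamma$.

\begin{defin}
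A skew-product is an action $\Phi$ of $G$ on $\gb$ such that $\Phi_g(\gb_s)=\gb_s$ for all $g\in G$ and $s\in\Gamma$, and whose restriction $\theta$ to $\ga$ has exactly one invariant state $\om_0$.
\end{defin}

Thus $\Phi_g(V_s)=u_g^{(s)}V_s$ for some unitaries $u^{(s)}_g\in\ga$. The maps $E_s$ commute with $\Phi$, and $\om:=\om_0\circ E$ is an invariant state. The systems of \cite{CDGR} are those with $\Gamma=\bz$ and $\ga=C(X_0)$. There $\a$ commutes with $\theta$, and any continuous cocycle of unitaries, $u_{gh}=\theta_g(u_h)u_g$, defines a skew-product $\Phi^u$ by $\Phi^u_g(V)=u_gV$.

\subsection{Invariant states}\label{states}
Let $p:=\supp\om_0$. This projection is invariant, but it need not be central. For $s\in\Gamma$, define
\[
N_s:=\{W\in p\gb_s^{**}p:\Phi_g(W)=W\text{ for all }g\in G\}\,.
\]
For $W=wV_s$, invariance is the cohomological equation
\begin{equation}\label{coh}
\theta_g(w)u_g^{(s)}=w\,,\quad g\in G\,.
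\end{equation}
If $\ga=C(X_0)$, then $\a$ commutes with $\theta$, hence preserves the measure $\mu_0$ corresponding to $\om_0$. In that case $N_s$ is just the space of solutions of \eqref{coh} in $p\ga^{**}=L^\infty(X_0,\mu_0)$.

\begin{lem}\label{solutions}
The set $H:=\{s:N_s\neq0\}$ is a subgroup of $\Gamma$. For $s\in H$, the space $N_s$ is spanned by a unitary $W_s$ of $p\gb^{**}p$, and
\begin{equation}\label{adW}
\om_0(W_s^*yW_s)=\om_0(y)\,,\quad y\in\ga^{**}\,.
\end{equation}
The invariant bounded functionals on $\gb_s$ are the multiples of the norm one functional $f_s(x):=\om_0(W_s^*x)$ if $s\in H$, and they vanish if $s\notin H$.
\end{lem}
\begin{proof}
Let $q$ be a projection in the von Neumann algebra $N_e$. The positive functional $\om_0(q\cdot q)$ on $\ga$ is invariant, so it equals $\om_0(q)\om_0$. Evaluating its normal extension at $p-q$ gives $\om_0(q)\om_0(p-q)=0$. As $\om_0$ is faithful on $p\ga^{**}p$, we get $q\in\{0,p\}$. Hence $N_e=\bc p$.

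Since $N_s^*=N_{s^{-1}}$ and $N_sN_t\subset N_{st}$, each non-zero element of $N_s$ is a multiple of a unitary of $p\gb^{**}p$, any two are proportional, and $H$ is a subgroup. The state $\om_0(W_s^*\cdot W_s)$ of $\ga$ is invariant, which gives \eqref{adW}. The functional $f_s$ is invariant, and it has norm one because $f_s(W_s)=1$.

Now let $f$ be an invariant functional of norm one on $\gb_s$, written as in \eqref{polar}. The pair $(\rho\circ\theta_g,\Phi_g^{-1}(W))$ is the polar decomposition of $f\circ\Phi_g=f$. By uniqueness, $\rho$ and $W$ are invariant, so $\rho=\om_0$ and $W^*W=p$. The state $\om_0(W^*\cdot W)$ of $\ga$ is then invariant and has support $WW^*$. Therefore $WW^*=p$, and $W\in N_s$.
\end{proof}

We take $W_e=p$. Then $W_sW_t=\sigma(s,t)W_{st}$ for a normalized $2$-cocycle $\sigma$ on $H$, whose cohomology class does not depend on the choice of phases. Below, u.c.p. stands for unital completely positive, and a map $S$ defined on $\gb$ is invariant if $S\circ\Phi_g=S$ for all $g$.

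\begin{thm}\label{invstates}
For any skew-product there is an invariant u.c.p. map $T\colon\gb\to C^*(H,\sigma)$ such that, for $x\in\gb_s$,
\[
T(x)=f_s(x)\lambda_s\ \text{ if } s\in H,\qquad T(x)=0\ \text{ if }s\notin H.
\]
Every invariant u.c.p. map from $\gb$ to a unital $C^*$-algebra is of the form $R\circ T$ for a unique u.c.p. map $R$. In particular, $\rho\mapsto\rho\circ T$ is an affine homeomorphism of $\cs(C^*(H,\sigma))$ onto $\cs(\gb)^G$.
\end{thm}
\begin{proof}
The formula defines a unital invariant map $T$ on the algebraic crossed product $\gb_{\rm alg}$. We first prove that it is completely positive.

Fix representatives $r$ for the left cosets of $H$. For $x\in\gb_{rs}$ with $s\in H$, put $\hat x:=V_r^*xW_s^*\in\ga^{**}$. Let $x\in\gb_{rs}$ and $y\in\gb_{r't}$, with $s,t\in H$. If $r\neq r'$, then $T(x^*y)=0$. If $r=r'$, then by \eqref{adW}
\[
\om_0(\hat x^*\hat y)=\om_0(W_sx^*yW_t^*)=\om_0\big((W_s^*W_t)^*x^*y\big)\,.
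\]
We have $W_s^*W_t=cW_{s^{-1}t}$ and $\lambda_s^*\lambda_t=c\lambda_{s^{-1}t}$ with the same $c\in\bt$. Hence
\[
T(x^*y)=\om_0(\hat x^*\hat y)\,\lambda_s^*\lambda_t\,.
\]
Represent $C^*(H,\sigma)$ faithfully on a Hilbert space, and let $(\pi_0,\xi_0)$ be the GNS representation of $\om_0$. For finitely many $x_j\in\gb_{r_js_j}$ and vectors $\eta_j$, we obtain
\[
\sum_{i,j}\langle T(x_i^*x_j)\eta_j,\eta_i\rangle=\sum_r\Big\|\sum_{j:\,r_j=r}\pi_0(\hat x_j)\xi_0\otimes\lambda_{s_j}\eta_j\Big\|^2\geq0\,.
\]
Stinespring's construction now exhibits $T$ as a compression of a unital $*$-representation of $\gb_{\rm alg}$. That representation acts by bounded operators because $\gb_{\rm alg}$ is spanned by unitaries, and it extends to $\gb$ by universality. So $T$ extends to an invariant u.c.p. map on $\gb$. Its range contains every $\lambda_s$ and is therefore dense, which gives the uniqueness of $R$.

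Let $S\colon\gb\to\mathfrak D$ be an invariant u.c.p. map, and extend it normally to the biduals. Apply Lemma \ref{solutions} to $\ell\circ S$ for each $\ell\in\mathfrak D^*$. It shows that $S$ vanishes on $\gb_s$ for $s\notin H$, and that $S(x)=f_s(x)S(W_s)$ for $x\in\gb_s$ and $s\in H$. In particular, $S(p)=1$. By universality there is a unital $*$-homomorphism $\iota\colon C^*(H,\sigma)\to p\gb^{**}p$ with $\iota(\lambda_s)=W_s$. Then $R:=S\circ\iota$ is u.c.p. and $S=R\circ T$. As $T$ has dense range, $R$ takes values in $\mathfrak D$.

For $\mathfrak D=\bc$ we get a continuous affine bijection between compact convex sets, hence a homeomorphism.
\end{proof}

A $2$-cocycle on a subgroup of $\bz$ is a coboundary. The dichotomy of \cite{CDGR} therefore needs no assumption on $\ga$ or $G$.

\begin{cor}\label{dichotomy}
A skew-product is uniquely ergodic if and only if $H$ is trivial. If $\Gamma=\bz$ and $H$ is not trivial, then $\cs(\gb)^G$ is affinely homeomorphic with $\cp(\bt)$.
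\end{cor}

\subsection{The fixed-point subalgebra and invariant conditional expectations}\label{fixed}
In this subsection we assume $\ga^G=\bc$. This holds whenever every state of $\ga^G$ extends to an invariant state of $\ga$. It is thus automatic for amenable $G$, and necessary for unique ergodicity w.r.t. the fixed-point subalgebra.

Let $K:=\{s:\gb_s\cap\gb^G\neq0\}$ be the set of degrees at which \eqref{coh} has a non-zero continuous solution, that is one in $\ga$. As in Lemma \ref{solutions}, $K$ is a subgroup, and for $s\in K$ the space $\gb_s\cap\gb^G$ is spanned by a unitary $U_s$, with $U_e=1$. The state $\om_0(U_s^*\cdot U_s)$ of $\ga$ is invariant, so $U_s$ commutes with $p$. Hence $K\subset H$, and we may take $W_s=U_sp$ for $s\in K$. Then
\begin{equation}\label{TU}
U_sU_t=\sigma(s,t)U_{st}\,,\qquad T(U_s)=\lambda_s\,,\qquad s,t\in K\,.
\end{equation}
When $\Gamma$ is abelian, $\lambda_s\lambda_t=\chi(s,t)\lambda_t\lambda_s$ for a bicharacter $\chi$ of $H$. We then set
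\[
K^\perp:=\{s\in H:\chi(s,t)=1\text{ for all }t\in K\}\,.
\]

\begin{thm}\label{relative}
Consider a skew-product with $\ga^G=\bc$.
\begin{itemize}
\item[(i)] If $\Gamma$ is amenable, $T$ restricts to an isomorphism of $\gb^G$ onto $C^*(K,\sigma)$. Under this identification, $R\mapsto R\circ T$ is a bijection from the conditional expectations $C^*(H,\sigma)\to C^*(K,\sigma)$ onto the invariant conditional expectations $\gb\to\gb^G$.
\item[(ii)] If $G$ or $\Gamma$ is amenable, the system is uniquely ergodic w.r.t. the fixed-point subalgebra if and only if $K=H$.
\item[(iii)] If $\Gamma$ is abelian, there is a unique invariant conditional expectation onto $\gb^G$ if and only if $K^\perp\subset K$.
\end{itemize}
\end{thm}
\begin{proof}
(i) If $x\in\gb^G$, each $E_s(x)$ is invariant. So $\gb^G$ is the closed span of the unitaries $U_s$. By \eqref{TU}, the assignment $\lambda_s\mapsto U_s$ defines a $*$-homomorphism of $C^*(K,\sigma)$ onto $\gb^G$, and $T$ is a left inverse for it. Conditional expectations are the u.c.p. maps into a subalgebra that fix it pointwise, so the rest follows from Theorem \ref{invstates}.

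For the other two parts we use the following element. Given $s\in H\setminus K$, choose $v\in\{\lambda_s,i\lambda_s\}$ with $v+v^*\neq0$, and put
\[
d_s:=1+\tfrac12(v+v^*)\geq0\,.
\]
Then $\tau(d_s)=1$ and $\tau(d_s^2)>1$. So $\tau(d_s\,\cdot)$ is a state different from $\tau$.

(ii) Every state of $\gb^G$ has an invariant extension. This follows from the fixed-point property if $G$ is amenable, and by composing with $R_K\circ T$ if $\Gamma$ is amenable. If $K=H$, then by \eqref{TU} an invariant state $\rho\circ T$ is determined by its values on the unitaries $U_s$, so the extension is unique.

If instead $s\in H\setminus K$, the invariant states $\tau(d_sT(\cdot))$ and $\om=\tau\circ T$ are distinct. They agree at every $x$ with $E_s(x)=E_{s^{-1}}(x)=0$, and hence on $\gb^G$.

(iii) Suppose $s\in K^\perp\setminus K$. Then $d_s$ commutes with $C^*(K,\sigma)$, and $R_K(d_s)=1$. So $R:=R_K(d_s^{1/2}\cdot d_s^{1/2})$ is a conditional expectation onto $C^*(K,\sigma)$. It differs from $R_K$ because $\tau\circ R=\tau(d_s\,\cdot)$.

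Suppose $K^\perp\subset K$, and let $R$ be any conditional expectation onto $C^*(K,\sigma)$. Fix $s\in H\setminus K$ and put $y:=R(\lambda_s)$. For $r,t\in K$, the bimodule property gives
\[
\lambda_t^*(\lambda_r^*y)\lambda_t=\chi(r^{-1}s,t)\,\lambda_r^*y\,.
\]
Since $r^{-1}s\notin K^\perp$, we can choose $t$ with $\chi(r^{-1}s,t)\neq1$. Taking traces, $\tau(\lambda_r^*y)=0$ for all $r\in K$. Hence $y=0$ and $R=R_K$. Now apply (i).
\end{proof}

For $\Gamma=\bz$ we have $\chi=1$ and $K^\perp=H$. This gives the following extension of the last theorem of \cite{CDGR}. It includes, for arbitrary $\ga$, the converse implication left open in \cite{DFR1}.

\begin{cor}\label{AbDyk}
For a skew-product on $\ga\rtimes_\a\bz$ with $\ga^G=\bc$, the following are equivalent:
\begin{itemize}
\item[(i)] it is uniquely ergodic w.r.t. the fixed-point subalgebra;
\item[(ii)] there is a unique invariant conditional expectation onto $\gb^G$;
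\item[(iii)] $K=H$.
\end{itemize}
Moreover, it is weakly ergodic if and only if $K=0$.
\end{cor}

\subsection{Minimality}\label{minimality}
Here and in the next subsection, $\Gamma=\bz$ and $G$ is amenable. If $H=n_0\bz$ with $n_0\geq1$, we choose the phases so that $W_{jn_0}=W_{n_0}^j$. By Theorem \ref{invstates}, the invariant states are then the integrals $\int\varphi_z\,{\rm d}\rho(z)$ with $\rho\in\cp(\bt)$. Here $\varphi_z$ vanishes on $\gb_n$ for $n\notin H$, and
\[
\varphi_z(x)=z^jf_{jn_0}(x)\,,\quad x\in\gb_{jn_0}\,.
\]
Note that $\varphi_z\circ\gamma_\zeta=\varphi_{z\zeta^{n_0}}$, and that $\om$ corresponds to the Haar measure. Since $z\mapsto\varphi_z$ is continuous,
\begin{equation}\label{kernels}
L_{\int\varphi_z{\rm d}\rho(z)}=\bigcap_{z\in\supp\rho}L_{\varphi_z}\,.
\end{equation}

Let $n\geq1$ and let $\bx=(x_k)$ be a sequence of contractions in $\gb_n$, say $x_k=a_kV^n$. For $b\in\ga$, the element $x_kbx_l^*=a_k\a^n(b)a_l^*$ lies in $\ga$. We define the convex set
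\[
\cs(\bx):=\Big\{\nu\in\cs(\ga):\lim_{k,l\to\infty}\nu(x_kbx_l^*)=\nu(b)\text{ for all }b\in\ga\Big\}\,.
\]

\begin{defin}\label{um}
Let $n\in H$ with $n\geq1$. The solution $W_n$ is uniformly measurable if there are a sequence $\bx$ of contractions in $\gb_n$ and a compact face $F$ of $\cs(\bx)$ containing $\om_0$, such that
\[
\lim_kf_n(x_k)=1\qquad\text{and}\qquad\lim_{k,l\to\infty}\,\sup_{\nu\in F}|\nu(x_kx_l^*)-1|=0\,.
\]
\end{defin}

The definition involves only the states of $\ga$, the automorphism $\a^n$ and the solution. The next lemma links it to the crossed product.

\begin{lem}\label{lift}
Let $\cg(\bx):=\{\psi\in\cs(\gb):\lim_k\psi(x_k)=1\}$.
\begin{itemize}
\item[(i)] $\cg(\bx)$ is a face of $\cs(\gb)$, and its elements restrict to elements of $\cs(\bx)$.
\item[(ii)] Each $\nu\in\cs(\bx)$ has exactly one extension $\widetilde\nu\in\cg(\bx)$ that vanishes on $\gb_j$ for all $j\notin n\bz$. In particular, $\nu\mapsto\widetilde\nu$ is affine.
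\end{itemize}
\end{lem}
\begin{proof}
(i) The set $\cg(\bx)$ is a face because $1$ is an extreme point of the unit disc. In the GNS representation of any state $\psi$,
\begin{equation}\label{near}
\|\pi_\psi(x_k^*)\xi_\psi-\xi_\psi\|^2\leq2-2\re\psi(x_k)\,.
\end{equation}
For $\psi\in\cg(\bx)$ the right-hand side tends to $0$, so $\psi(x_kbx_l^*)\to\psi(b)$.

(ii) By \eqref{near}, any $\psi\in\cg(\bx)$ satisfies $\psi(y)=\lim_k\psi(yx_k^*)$ for all $y\in\gb$. So its restriction to $\gb_{jn}$ is determined by its restriction to $\gb_{(j-1)n}$. Uniqueness follows by induction for $j\geq0$, and by taking adjoints for $j<0$.

For existence, let $(\pi,\xi)$ be the GNS representation of $\nu\circ E$. The subspaces $\ch_j:=\overline{\pi(\gb_j)\xi}$ are mutually orthogonal. Suppose that $\eta\in\ch_j$ induces the vector state $\nu$ on $\ga$. Then
\[
\|\pi(x_k^*)\eta-\pi(x_l^*)\eta\|^2=\nu\big((x_k-x_l)(x_k-x_l)^*\big)\longrightarrow0\,.
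\]
The limit of $\pi(x_k^*)\eta$ lies in $\ch_{j-n}$, and it again induces $\nu$ on $\ga$. Starting from $\eta_0:=\xi$, we can thus define $\eta_{i+1}:=\lim_l\pi(x_l^*)\eta_i\in\ch_{-(i+1)n}$. These vectors satisfy
\[
\langle\pi(x_k)\eta_{i+1},\eta_i\rangle=c_k:=\lim_l\nu(x_kx_l^*)\,,
\]
and $c_k\to1$. The vector state of $N^{-1/2}(\eta_0+\dots+\eta_{N-1})$ extends $\nu$, vanishes on $\gb_j$ for $j\notin n\bz$, and takes the value $\frac{N-1}{N}c_k$ at $x_k$. Any limit point of these states as $N\to\infty$ is the required extension.
\end{proof}

\begin{thm}\label{minimal}
Let $G$ be amenable. A skew-product on $\ga\rtimes_\a\bz$ is minimal if and only if $\om_0$ is faithful and none of the solutions $W_n$, with $n\in H$ and $n\geq1$, is uniformly measurable.
\end{thm}
\begin{proof}
The state $\om$ is faithful if and only if $\om_0$ is. By Lemma \ref{faithful}, we may therefore assume that both are faithful.

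Suppose that $W_n$ is uniformly measurable, with $\bx$ and $F$ as in Definition \ref{um}. By Lemma \ref{lift}(i),
\[
\cf:=\{\psi\in\cg(\bx):\psi|_\ga\in F\}
\]
is a face of $\cs(\gb)$. On the compact set $\{\psi:\psi|_\ga\in F\}$, we have
\[
|\psi(x_k)-\psi(x_l)|^2\leq\psi\big((x_k-x_l)(x_k-x_l)^*\big)\longrightarrow0
\]
uniformly. So $\psi\mapsto\lim_k\psi(x_k)$ is continuous on that set, and $\cf$ is closed. The face $\cf$ contains $\varphi_1$ but not $\om$. Hence the invariant state $\varphi_1$ is not faithful, and the system is not minimal.

Conversely, suppose that the system is not minimal. Then some invariant state is not faithful, so $H=n_0\bz$ with $n_0\geq1$. By \eqref{kernels}, some $\varphi_z$ is not faithful. Composing with a gauge automorphism, we find that $L:=L_{\varphi_1}\neq0$. Consider the closed invariant face and the closed set
\[
\cf:=\{\psi\in\cs(\gb):L\subset L_\psi\}\,,\qquad Z:=\{z\in\bt:\varphi_z\in\cf\}\,.
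\]
If $\zeta^{n_0}\in Z$, then $L\subset L_{\varphi_1\circ\gamma_\zeta}=\gamma_\zeta^{-1}(L)$, that is $\gamma_\zeta(L)\subset L$. Therefore
\begin{equation}\label{gauge}
\psi\circ\gamma_\zeta\in\cf\quad\text{whenever }\psi\in\cf\text{ and }\zeta^{n_0}\in Z\,.
\end{equation}
It follows that $Z$ is a closed subsemigroup of $\bt$ containing $1$, hence a subgroup. Since $\om$ is faithful, \eqref{kernels} shows that $Z\neq\bt$. So $Z$ is the group of $m$-th roots of unity for some $m\geq1$. Put $n:=mn_0$.

By \eqref{kernels}, an invariant state in $\cf$ comes from a measure supported on $Z$, so it coincides with $f_n$ on $\gb_n$. As $\|f_n\|=1$, for each $k$ there is a contraction in $\gb_n$ on which $\re f_n>1-1/k$. Applying Lemma \ref{average} to it, we get a contraction $x_k\in\gb_n$ with
\[
\re\psi(x_k)>1-1/k\quad\text{for all }\psi\in\cf\,.
\]
In particular, $\cf\subset\cg(\bx)$ and $f_n(x_k)=\varphi_1(x_k)\to1$.

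Let $F:=\{\psi|_\ga:\psi\in\cf\}$. This is a compact convex subset of $\cs(\bx)$ containing $\om_0$. By \eqref{near}, we have $|\nu(x_kx_l^*)-1|\leq\sqrt{2/k}+\sqrt{2/l}$ for all $\nu\in F$.

It remains to see that $F$ is a face of $\cs(\bx)$. Let $\nu=\psi|_\ga$ with $\psi\in\cf$, and suppose that $\nu=t\nu_1+(1-t)\nu_2$ with $\nu_i\in\cs(\bx)$ and $0<t<1$. By \eqref{gauge}, the state $\frac1n\sum_{\zeta^n=1}\psi\circ\gamma_\zeta$ belongs to $\cf$. By Lemma \ref{lift}(ii), it equals $\widetilde\nu=t\widetilde\nu_1+(1-t)\widetilde\nu_2$. Since $\cf$ is a face, $\widetilde\nu_i\in\cf$, and so $\nu_i\in F$. Thus $W_n$ is uniformly measurable.
\end{proof}

\subsection{Minimality over a commutative algebra}\label{commutative}
Now let $\ga=C(X_0)$, and write $W_n=w_nV^n$ with $w_n$ a unitary in $L^\infty(X_0,\mu_0)$. Let $\cp_\a$ be the compact convex set of $\a$-invariant probability measures on $X_0$, and let $F_\a$ be its smallest closed face containing $\mu_0$. We define a seminorm on $C(X_0)$ by
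\[
\|a\|_\a:=\sup_{\nu\in F_\a}\nu(|a|^2)^{1/2}\,.
\]

\begin{defin}
$\cam_\a$ is the $*$-algebra of those $w\in L^\infty(X_0,\mu_0)$ that are the limit in $L^2(X_0,\mu_0)$ of a uniformly bounded $\|\cdot\|_\a$-Cauchy sequence of continuous functions.
\end{defin}

This is an instance of completion in a uniform $2$-norm, as considered by Ozawa \cite{Oz}.

\begin{thm}\label{mincomm}
Let $G$ be amenable. A skew-product on $C(X_0)\rtimes_\a\bz$ is minimal if and only if $\mu_0$ has full support and, for every $n\geq1$, the equation
\[
\theta_g(w)u_g^{(n)}=w\,,\quad g\in G\,,
\]
has no non-zero solution in $\cam_\a$.
\end{thm}
\begin{proof}
By Theorem \ref{minimal}, we must show that $W_n$ is uniformly measurable if and only if $w_n\in\cam_\a$.

Let $x_k=a_kV^n$ be contractions. Since $f_n(x_k)=\mu_0(\overline{w_n}a_k)$, we have $f_n(x_k)\to1$ if and only if $a_k\to w_n$ in $L^2(X_0,\mu_0)$. Moreover, $x_kbx_l^*=a_k\overline{a_l}\,\a^n(b)$. If $\nu(a_k\overline{a_l})\to1$, then $a_k\overline{a_l}\to1$ in $L^2(X_0,\nu)$, so $\nu(x_kbx_l^*)\to\nu(\a^n(b))$. Consequently
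\[
\cs(\bx)=\Big\{\nu\in\cp_{\a^n}:\lim_{k,l\to\infty}\nu(a_k\overline{a_l})=1\Big\}\,,
\]
which is a face of $\cp_{\a^n}$.

Suppose that $\bx$ and $F$ are as in Definition \ref{um}. Then $F$ is a compact face of $\cp_{\a^n}$. So $F\cap\cp_\a$ is a closed face of $\cp_\a$ containing $\mu_0$, and hence $F_\a\subset F$. The inequality $\nu(|a_k-a_l|^2)\leq2-2\re\nu(a_k\overline{a_l})$ shows that $(a_k)$ is $\|\cdot\|_\a$-Cauchy. Thus $w_n\in\cam_\a$.

Conversely, let $(a_k)$ be a $\|\cdot\|_\a$-Cauchy sequence converging to $w_n$ in $L^2(X_0,\mu_0)$. After composing with the radial retraction onto the unit disc, which is $1$-Lipschitz, we may assume $\|a_k\|\leq1$. The set
\[
F':=\Big\{\nu\in\cp_{\a^n}:\frac1n\sum_{j=0}^{n-1}\nu\circ\a^j\in F_\a\Big\}
\]
is a compact face of $\cp_{\a^n}$ containing $\mu_0$, and $\nu(|a|^2)\leq n\|a\|_\a^2$ for $\nu\in F'$. Therefore, as $k,l\to\infty$, $\nu(a_k\overline{a_l})$ converges uniformly on $F'$ to a continuous affine function $\ell(\nu)\leq1$, with $\ell(\mu_0)=1$. The face $F:=\{\nu\in F':\ell(\nu)=1\}$ meets the requirements of Definition \ref{um}.
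\end{proof}

\begin{cor}\label{extremes}
Suppose that $\mu_0$ has full support.
\begin{itemize}
\item[(i)] If $\mu_0$ is ergodic for $\a$, a skew-product is minimal if and only if it is uniquely ergodic. This applies in particular to the Anzai skew-products of \cite{DFGR} on any irrational rotation algebra.
\item[(ii)] If $\a$ has finite order, a skew-product is minimal if and only if it is weakly ergodic.
\end{itemize}
\end{cor}
\begin{proof}
(i) Here $F_\a=\{\mu_0\}$, so $\cam_\a=L^\infty(X_0,\mu_0)$. Apply Corollary \ref{dichotomy}.

(ii) Let $m$ be the order of $\a$. The set $\cp_\a$ is the state space of the algebra of $\a$-invariant continuous functions, on which $\mu_0$ is faithful. Hence $F_\a=\cp_\a$. Testing on finite orbits gives $\|a\|^2\leq m\|a\|_\a^2$, so $\cam_\a=C(X_0)$. Apply Corollary \ref{AbDyk}.
\end{proof}

For $\a={\rm id}$, part (ii) is Furstenberg's criterion. For $\a$ of finite order the crossed product is subhomogeneous, so (ii) falls within the case treated in \cite{BS}.

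\begin{rem}
When $H=\bz$, the reason behind {\rm(i)} is easy to see. The GNS representation of $\varphi_1$ acts on $L^2(X_0,\mu_0)$, with $V$ acting as $\xi\mapsto\overline{w_1}\a(\xi)$. If $\a$ is ergodic, this representation is irreducible. So $\varphi_1$ is pure, and cannot be faithful.
\end{rem}

The next theorem shows that (ii) is the only case in which the criterion proposed in \cite{CDGR} is always valid. We write $\ex(t):=e^{2\pi it}$.

\begin{thm}\label{failure}
Let a countable discrete amenable group $G$ act on a compact metrizable space $X_0$, with a unique invariant measure $\mu_0$ of full support. Let $\a$ commute with the action and have infinite order. Then there is a continuous cocycle $u$ such that no $(u_g^{(n)})_{g\in G}$ with $n\neq0$ is a continuous coboundary, and yet $\Phi^u$ is not minimal.
\end{thm}
\begin{proof}
Every non-empty closed invariant subset of $X_0$ carries an invariant measure, so $G$ acts minimally on $X_0$. For $j\geq1$, the set of fixed points of $\a^j$ is closed, invariant and proper, hence empty. We can therefore take $b_k$ and $h=\sum_kb_k$ as in Lemma \ref{wild}.

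Put $w:=\ex(h)$. As $\ex$ is Lipschitz, the sequence $\ex(b_1+\dots+b_k)$ is $\|\cdot\|_\a$-Cauchy, so $w\in\cam_\a$. The functions
\[
u_g:=\ex\Big(\sum_k\big(b_k-\theta_g(b_k)\big)\Big)
\]
are continuous and equal $\theta_g(w^*)w$ almost everywhere, so they form a cocycle. For $\Phi^u$, the function $w$ solves \eqref{coh} at degree $1$. By Theorem \ref{mincomm}, the system is not minimal.

At degree $n\geq1$ the solutions are the multiples of $w\a(w)\cdots\a^{n-1}(w)$. By Lemma \ref{wild}, this function is not continuous. Hence $K=0$.
\end{proof}

In particular, every irrational rotation algebra carries a weakly ergodic Anzai skew-product that is not minimal.

\subsection{Examples}\label{examples}
In both examples $G=\bz$ and $X_0=(\br/\bz)^2$. A measurable function is called continuous if it agrees almost everywhere with a continuous one.

Fix $\kappa,\kappa'$ such that $1,\kappa,\kappa'$ are rationally independent. Apply Lemma \ref{wild} on $\br/\bz$, with both $\theta$ and $\a$ given by the rotation by $\kappa$, to obtain a Borel function $h=\sum_kb_k$. Doing the same with $\kappa'$ gives $h'=\sum_kb_k'$. Put $h_j:=b_1+\dots+b_j$. The functions $h_j(\cdot+\kappa)-h_j$ converge uniformly to a continuous function $q$, which equals $h(\cdot+\kappa)-h$ almost everywhere. Following Furstenberg \cite{Fu}, consider the commuting homeomorphisms
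\[
S_0(x,y):=(x+\kappa,\,y+q(x))\,,\qquad S_1(x,y):=(x+\kappa,\,y+q(x)+\kappa')\,,
\]
and set $\theta(a):=a\circ S_1$.

The Borel bijection $J(x,c):=(x,h(x)+c)$ preserves the Lebesgue measure $\mu_0$. For almost every $x$, it conjugates $S_0$ and $S_1$ to the rotations by $(\kappa,0)$ and $(\kappa,\kappa')$. Any $S_1$-invariant measure has Lebesgue measure as its first marginal. So $S_1$ is uniquely ergodic, because the second rotation is. Moreover, $S_0$ is minimal by Furstenberg's criterion, since no $\ex(nh)$ with $n\neq0$ is continuous.

\begin{examp}\label{simple}
\emph{A minimal skew-product on a simple $C^*$-algebra that is not uniquely ergodic.} Let $\a(a):=a\circ S_0$. Then $C(X_0)\rtimes_\a\bz$ is simple by \cite[Theorem VIII.3.9]{D}.

Define $\tilde b_k(x,y):=b_k'(y-h_{j_k}(x))$. As $b_k'$ is uniformly continuous and $h_j\to h$ in measure, we can choose $j_k$ so large that
\begin{gather*}
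\|\a(\tilde b_k)-\tilde b_k\|\leq2^{-k}\,,\qquad\|\theta(\tilde b_k)-\tilde b_k\|\leq\|b_k'(\cdot+\kappa')-b_k'\|+2^{-k}\,,\\
\sup_c\int|\tilde b_k(J(x,c))-b_k'(c)|\,{\rm d}x\leq2^{-k}\,.
\end{gather*}
Since $\|\tilde b_k\|_2=\|b_k'\|_2$, the series $\tilde h:=\sum_k\tilde b_k$ converges in $L^2(X_0,\mu_0)$. Put $w:=\ex(\tilde h)$. By the first two estimates, $\a(w^*)w$ and $u:=\theta(w^*)w$ are continuous. By the third,
\[
\tilde h(J(x,c))=h'(c)+r_c(x)\quad\text{almost everywhere,}
\]
where $c\mapsto r_c$ is a continuous map into $L^1(\br/\bz)$.

The skew-product extending $\theta$ by $V\mapsto uV$ has $H=\bz$, so it is not uniquely ergodic. Its solution $w_n=w\a(w)\cdots\a^{n-1}(w)$ is the product of $w^n$ and a continuous unitary. To prove minimality it is thus enough to show that $w^n\notin\cam_\a$ for $n\geq1$.

Let $\nu_c\in\cp_\a$ be the image of the Lebesgue measure under $x\mapsto J(x,c)$. It depends continuously on $c$, and $\mu_0=\int\nu_c\,{\rm d}c$. The average of $\nu_c$ over an arc is dominated by a multiple of $\mu_0$, so it lies in $F_\a$. Shrinking the arc shows that $\nu_c\in F_\a$ for all $c$.

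Suppose that $w^n\in\cam_\a$, with approximating sequence $(a_k)$. The continuous maps $c\mapsto a_k(J(\cdot,c))\in L^2(\br/\bz)$ then converge uniformly in $c$. By Fubini's theorem, their limit equals $w^n(J(\cdot,c))$ for almost every $c$. It follows that
\[
\ex(nh'(c))=\int w^n(J(x,c))\,\ex(-nr_c(x))\,{\rm d}x
\]
is a continuous function of $c$, contrary to the choice of $h'$.
\end{examp}

\begin{examp}\label{Z2}
\emph{Corollaries \ref{dichotomy} and \ref{AbDyk} do not extend to $\Gamma=\bz^2$.} Let $\a_{(m,n)}:=\theta^m$, and consider the skew-product generated by
\[
\Phi(aV_{(m,n)}):=\ex(-n\kappa')\,\theta(a)V_{(m,n)}\,.
\]
The function $v(x,y):=\ex(y-h(x))$ satisfies $\theta(v)=\ex(\kappa')v$, and $v^n$ is continuous only for $n=0$. Hence we can take $W_{(m,n)}=v^nV_{(m,n)}$, and we have $H=\bz^2$ and $K=\bz\times\{0\}$. Moreover,
\[
W_{(1,0)}W_{(0,1)}=\ex(\kappa')\,W_{(0,1)}W_{(1,0)}\,.
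\]
So the invariant states form the state space of an irrational rotation algebra, which is not a simplex. Also, $K^\perp=K\neq H$. By Theorem \ref{relative}, there is a unique invariant conditional expectation onto the fixed-point subalgebra, but the system is not uniquely ergodic w.r.t. that subalgebra.

Thus \cite[Question 3.4]{AD}, which was answered in the negative by an example of Ursu reported in \cite{CDGR}, has a negative answer even among skew-products by $\bz^2$.
\end{examp}

\appendix
\section{}
We construct here the discontinuous solutions used above. The idea of rescaling an unbounded solution by a generic real parameter is due to Furstenberg \cite{Fu}.

\begin{lem}\label{generic}
Let $\mu$ be a Borel probability measure on a compact metric space, and let $h$ be a real measurable function that is not essentially bounded. Then, for almost every $t\in\br$, the function $\ex(th)$ is not $\mu$-a.e. equal to a continuous function.
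\end{lem}
\begin{proof}
There are real numbers $r_j$ with $|r_j|\to\infty$, and sets $Y_j$ of positive measure and diameter at most $1/j$, such that $|h-r_j|\leq1/j$ on $Y_j$. Passing to a subsequence, we may assume that the sets $Y_j$ converge to a point. If $\ex(th)$ agrees almost everywhere with a continuous function, then $\ex(tr_j)$ converges.

Let $D\subset\br$ be a bounded Borel set on which $\ex(tr_j)$ converges, say to $\ell(t)$. By dominated convergence and the Riemann-Lebesgue lemma, the measure of $D$ is
\[
\lim_j\int_D\ex(tr_j)\overline{\ell(t)}\,{\rm d}t=0\,.\qedhere
\]
\end{proof}

\begin{lem}\label{wild}
Let $\theta$ be an action of a countable group $G$ on a compact metric space $X_0$, commuting with a homeomorphism $\a$ that has no periodic points. Let $\mu_0\in\cp_\a$ have full support. Then there are real functions $b_k\in C(X_0)$ such that
\[
\sum_k\sup_{\nu\in\cp_\a}\nu(b_k^2)^{1/2}<\infty\,,\qquad\sum_k\|\theta_g(b_k)-b_k\|<\infty\quad\text{for all }g\in G\,,
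\]
and such that $h:=\sum_kb_k\in L^2(X_0,\mu_0)$ has the following property. For no $n\geq1$ is $\ex(nh)$ or $\ex(h+\a(h)+\dots+\a^{n-1}(h))$ equal almost everywhere to a continuous function.
\end{lem}
\begin{proof}
Fix a symmetric subadditive length function $|\cdot|$ on $G$ with finite balls and $|e|=0$. Let $N_k$ be the number of elements $g$ with $|g|<2^k$. As $\a$ has no periodic points, there is $c_k\in C(X_0)$ with $0\leq c_k\leq1$ and $\|c_k\|=1$ whose first $4^kN_k$ translates under $\a$ have disjoint supports. Then $\nu(\theta_g(c_k))\leq4^{-k}/N_k$ for all $\nu\in\cp_\a$ and $g\in G$. Define
\[
\beta_k:=\max_{g\in G}\,(1-2^{-k}|g|)_+\,\theta_g(c_k)\in C(X_0)\,.
\]
We have $0\leq\beta_k\leq1$ and $\|\beta_k\|=1$. Furthermore,
\[
\nu(\beta_k^2)\leq4^{-k}\quad(\nu\in\cp_\a)\,,\qquad\|\theta_g(\beta_k)-\beta_k\|\leq2^{-k}|g|\,.
\]
So $b_k:=tk\beta_k$ satisfies both summability conditions for every real $t$.

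The function $h_0:=\sum_kk\beta_k\in L^2(X_0,\mu_0)$ is non-negative, and it is not essentially bounded because $\mu_0$ has full support. The same is then true of $nh_0$ and of $h_0+\a(h_0)+\dots+\a^{n-1}(h_0)$ for every $n\geq1$. By Lemma \ref{generic}, almost every $t$ works for all of these functions at once.
\end{proof}

\end{document}
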